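\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}

\begin{document}
\title[F-structures and Seiberg-Witten invariants]{Four-manifolds with F-structures and nonzero Seiberg-Witten invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed $4$-manifold with $b_2^+>1$, nonzero Seiberg-Witten invariant and an F-structure has nonnegative Euler characteristic. If the Euler characteristic is zero, then some orbit contains a loop of infinite order, the Hurewicz map $\pi_2\to H_2$ has finite image, and the fundamental group contains that of a closed aspherical $4$-manifold with the same rational cohomology ring. This extends a theorem of W.~Chen on fixed-point free circle actions to a class containing all $4$-manifolds that collapse with bounded curvature. A version for $b_2^+=1$ is included. As a consequence, Gompf's conjecture on the Euler characteristic holds for symplectic $4$-manifolds with an F-structure.
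\end{abstract}

\maketitle

\section{Introduction}

A {\it pure structure of rank $k\geq 1$} on a connected manifold $P$ is an effective smooth $T^k$-action on a regular cover of $P$ which is normalized by the deck group. Its generators descend to a local system of commuting vector fields on $P$. We identify two structures with the same local system, and call its monodromy the {\it holonomy}. The {\it orbits} are the images in $P$ of the torus orbits. An {\it F-structure} on a closed manifold is given by a finite cover by connected open sets with pure structures, such that each overlap is a union of orbits of both structures, and on each component of the overlap one of the two local systems contains the other. This is the notion of Cheeger and Gromov, expressed through a regular atlas \cite[\S 1]{CG1}. The F-structure has {\it positive rank} if no orbit is a point. A closed manifold collapses with bounded sectional curvature exactly when it has an F-structure of positive rank, and its Euler characteristic is then zero \cite{CG1,CG2}. The simplest example is a fixed-point free circle action.

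In this paper we show that Seiberg-Witten theory restricts F-structures in dimension four. Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold with $b_2^+\geq 1$. As in \cite{C1}, $X$ has {\it nonzero Seiberg-Witten invariant} if the ordinary integer invariant of some $Spin^c$-structure is nonzero, in at least one chamber when $b_2^+=1$. We shall use the condition
\begin{equation}\tag{$*$}
b_2^+(X)>1, \mbox{ or } b_2^+(X)=1 \mbox{ and the cup product vanishes on } H^1(X;\Q).
\end{equation}

Our starting point is the following theorem of Chen \cite[Theorem 1.1]{C1}, a special case of which is due to Kotschick.

\vspace{2mm}
{\it Suppose $X$ has nonzero Seiberg-Witten invariant and a fixed-point free circle action. Then the regular orbits have infinite order in $\pi_1(X)$, and when $b_2^+>1$ the image of $\pi_2(X)\to H_2(X;\Z)$ is finite.}
\vspace{2mm}

Chen later decomposed circle actions with orbits of infinite order into fiber sums \cite{C2}. Friedl and Vidussi \cite{FV} and Bowden \cite{Bow} determined which $4$-manifolds with a fixed-point free circle action are symplectic, and actions with fixed points had been treated by Baldridge \cite{B2}. All of this work needs a global action. For F-structures, Paternain and Petean \cite{PP} proved that the Yamabe invariant is nonnegative, which excludes symplectic manifolds of Kodaira dimension two (see \cite{ST}). Fang and Rong proved that a manifold with finite $\pi_1$ which collapses with bounded curvature and diameter is not symplectic (see \cite[Theorem 3.8]{R2}).

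\subsection{Topological constraints}

Our main result removes the global action from Chen's theorem and strengthens the conclusion.

\begin{theorem}\label{main}
Suppose $X$ satisfies $(*)$, has nonzero Seiberg-Witten invariant, and carries an F-structure. Then $\chi(X)\geq 0$. If $\chi(X)=0$, in particular if the F-structure has positive rank, then the following hold.
\begin{itemize}
\item[(1)] Some orbit contains a loop of infinite order in $\pi_1(X)$.
\item[(2)] The Hurewicz map $\pi_2(X)\to H_2(X;\Z)$ has finite image.
\item[(3)] The signature of $X$ is zero, and there is a closed aspherical $4$-manifold $X_0$ with nonzero Seiberg-Witten invariant such that $H^*(X_0;\Q)\cong H^*(X;\Q)$ as rings and $\pi_1(X_0)$ embeds in $\pi_1(X)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}\hspace{1mm}
(1) Chen's theorem follows. The only case not covered is that of a circle action with $b_2^+=1$ and nonzero cup product on $H^1$, and this case is elementary. Here $\chi=\sigma=0$ gives $b_1=2$. If the orbits were rationally null-homologous, $H^1(X;\Q)$ would be pulled back from the orbit space. That is a closed orientable $3$-manifold with $b_1=2$, on whose $H^1$ the cup product vanishes by Poincar\'e duality.

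(2) None of the hypotheses can be dropped. Products of $S^2$ with surfaces of positive genus show that $(*)$ is needed. The $K3$ surface has an F-structure \cite{PP}, so (1)--(3) need $\chi=0$. Januszkiewicz's example \cite[Example 1.9]{CG1} has an F-structure of positive rank and nonzero signature, so the Seiberg-Witten hypothesis is needed too.

(3) The image in (2) can be nonzero, so $X$ itself need not be aspherical. Take the circle bundle over $T^3\# L(p,1)$ with Euler class $(e_1,e_2)\in\Z^3\oplus\Z/p$, where $e_1\neq 0$ and $e_2$ is a generator. Its Seiberg-Witten invariant is nonzero by Baldridge's formula \cite{B1}. A lift of the connected sum sphere is dual to the pull-back of $\pm(e_1,0)$, which has order $p$.

\subsection{Graph $4$-manifolds}

The proof works in a larger class, in which the local actions need not be compatible. We call $X$ a {\it graph $4$-manifold} if it is cut, along finitely many disjoint closed connected orientable hypersurfaces with virtually solvable fundamental groups, into compact pieces each of which has a pure structure of rank $1$ or $2$. The hypersurfaces are the {\it walls} and the pieces are the {\it blocks}. Fixed points are allowed and the gluing maps are arbitrary. Every $X$ with an F-structure is a graph $4$-manifold (Lemma \ref{blocks}). So are the knot surgery manifolds of \cite[Theorem 1.5]{C1}, which have no circle action.

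For closed oriented $4$-manifolds we write $X\succeq X_0$ if there exist
\begin{itemize}
\item a finite connected complex $L$, obtained from $X_0$ by attaching cells of dimension at most $2$, with $H_*(L,X_0;\Q)=0$;
\item a map $f:X\to L$ which is an isomorphism on rational homology and has $f_*[X]=[X_0]$;
\item a homomorphism $\iota:\pi_1(X_0)\to\pi_1(X)$ such that $f_*\iota$ is induced by $X_0\subset L$.
\end{itemize}
This relation is transitive: given also $f':X_0\to L'\supset X_1$, glue $L$ to $L'$ along $f'$.

\begin{theorem}\label{graph}
Let $X$ be a graph $4$-manifold which satisfies $(*)$ and has nonzero Seiberg-Witten invariant. Then $\chi(X)\geq 0$. If $\chi(X)=0$, then
\begin{itemize}
\item[(1)] the principal orbits of at least one block are $\pi_1$-injective in $X$;
\item[(2)] the Hurewicz map $\pi_2(X)\to H_2(X;\Z)$ has finite image;
\item[(3)] $X\succeq X_0$, with $\iota$ injective, for an aspherical graph $4$-manifold $X_0$ with zero signature and nonzero Seiberg-Witten invariant.
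\end{itemize}
\end{theorem}

The case of a single block includes Seifert fibrations whose circle fibers cannot be coherently oriented. One cannot ask for (1) in every block, since a block $T^2\times D^2$ may be given the rotation of $D^2$.

Chen's proof computes the invariant on the quotient $3$-orbifold, and here there is no such quotient. We simplify the block decomposition instead, on the model of Waldhausen's reduction of graph $3$-manifolds \cite{W1}. In dimension four the simplification requires surgeries on $2$-spheres as well as cuts along $3$-spheres and lens spaces. An Euler characteristic identity (Proposition \ref{key}) shows that they do not change the rational homology. They do change $\pi_1$, and we control this with the theorem of Gerstenhaber and Rothaus on equations over groups.

\subsection{Collapsed and symplectic $4$-manifolds}

Combined with the theorem of Cheeger and Gromov, Theorem \ref{main} gives a statement which mentions no symmetry.

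\begin{corollary}\label{collapse}
There is a universal $\epsilon>0$ with the following property. Suppose $X$ satisfies $(*)$, has nonzero Seiberg-Witten invariant, and has a metric with $|\sec|\leq 1$ and injectivity radius everywhere less than $\epsilon$. Then {\em (2)} and {\em (3)} of Theorem \ref{main} hold, and $[X]$ has nonzero image in $H_4(\pi_1(X);\Q)$.
\end{corollary}

Gompf's conjecture \cite[Problem 4.90(c)]{K3} predicts that a closed symplectic $4$-manifold with $\chi<0$ is a ruled surface or a blow-up of one. We confirm it in the presence of an F-structure.

\begin{corollary}\label{symp}
Let $(X,\omega)$ be a closed symplectic $4$-manifold which has an F-structure or, more generally, is a graph $4$-manifold. If $\chi(X)<0$, then $X$ is a ruled surface or a blow-up of one. If $\chi(X)=0$ and $b_2^+>1$, then $[\omega]$ and $c_1(X)$ vanish on $\pi_2(X)$.
\end{corollary}

\section{Seiberg-Witten invariants and surgery on circles}

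Homology has rational coefficients unless stated otherwise, and PSC stands for positive scalar curvature. For a $4$-manifold $Z$ put $\A(Z)=\bigwedge^* H_1(Z)\otimes\Q[U]$. When $Z$ is closed and $b_2^+\geq 1$, a $Spin^c$-structure $\fs$ has an invariant $SW_{Z,\fs}:\A(Z)\to\Q$, which depends on a chamber if $b_2^+=1$ (see \cite{OS}). The ordinary invariant is its value on a power of $U$.

Let $\cC$ be the class of $X$ which satisfy $(*)$, have nonzero ordinary invariant, and have $\chi(X)\leq 0$. Such an $X$ has $b_1>0$. If $b_2^+=1$, the wall-crossing term \cite{LL} therefore vanishes by $(*)$, and the ordinary invariant is the same in both chambers.

The first lemma is well known for $b_2^+>1$ \cite{FS}. We give a proof that covers both cases.

\begin{lemma}\label{sphere}
If $X\in\cC$, every embedded $2$-sphere $S\subset X$ with trivial normal bundle is rationally null-homologous.
\end{lemma}

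\begin{proof}
Suppose not, and fix $\fs$. Take metrics with a neck $[0,T]\times S^1\times S^2$ around $S$, independent of $T$ elsewhere. There is a closed $2$-form $\eta$, independent of $T$ off the neck, which on the neck is $\delta$ times the area form of $S^2$. Here $\delta>0$ can be as small as we like. Perturb the equations by $\eta^+$. For a solution with spinor $\Phi$ and determinant curvature $F$, the closed form $\beta=iF-\eta$ has $|\beta^+|$ proportional to $|\Phi|^2$. The Weitzenb\"ock formula gives
$$
\int|\Phi|^4\leq C\int (C'|\eta|-\mathrm{scal})\,|\Phi|^2 .
$$
For small $\delta$ the last integrand is nonpositive on the neck, so $\|\beta^+\|_{L^2}$ is bounded independently of $T$. Since $[\beta]=2\pi c_1(\fs)-[\eta]$ is fixed, $\|\beta\|^2=2\|\beta^+\|^2-[\beta]^2$ is bounded as well. But for small $\delta$ the form $\beta$ has the same nonzero integral over every sphere $\{pt\}\times S^2$ of the neck, so $\|\beta\|^2\geq cT$ with $c>0$. Hence there are no solutions for large $T$. As $\fs$ was arbitrary, this contradicts $X\in\cC$.
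\end{proof}

We use the following facts about monopole Floer homology \cite[\S\S 3.5, 3.6, 27, 36.1]{KM}. Let $Z=A\cup_M B$, with $M$ connected and $b_2^+(A)\geq 1$, and fix $Spin^c$-structures on $A$ and $B$ which agree on $M$. For $b\in\A(B)$, the cobordism $B\setminus D^4$ sends the generator of $\widehat{HM}(S^3)$ to a class $\psi_B(b)\in\widehat{HM}(M)$. For $a\in\A(A)$, the manifold $A$ gives a linear functional $\phi_A(a)$ on this group, and
\begin{equation}\label{glue}
\sum_{\fs} SW_{Z,\fs}(ab)=\pm\langle\phi_A(a),\psi_B(b)\rangle .
\end{equation}
The sum is over the $\fs$ with the given restrictions. If $b_2^+(A)=1$, then $\phi_A$ depends on a chamber, and the left side is taken in the same chamber when $b_2^+(Z)=1$ (compare \cite{Lin}). If $M$ has a PSC metric, then $p_*:\widehat{HM}(M)\to\overline{HM}(M)$ is injective. Finally, $\widehat{HM}(S^3)\cong\Q[U]$, and for the torsion $Spin^c$-structure $\widehat{HM}(S^1\times S^2)\cong H_*(S^1)\otimes\Q[U]$, which has dimension at most one in each degree.

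For $b_1(B)=0$, the next computation is the one behind the blow-up formulas of \cite{KMT,Fr}.

\begin{lemma}\label{definite}
Let $\partial B$ be a PSC rational homology sphere and let $b\in\bigwedge^m H_1(B)$. Then $\psi_B(b)=0$ unless $b_2^+(B)=0$ and $m=b_1(B)$. If $B=(S^1\times S^3)\setminus D^4$ and $\gamma$ generates $H_1(B)$, then $\psi_B(\gamma)\neq 0$.
\end{lemma}

\begin{proof}
It suffices to compute $p_*\psi_B(b)$, which counts reducible solutions. It vanishes when $b_2^+(B)>0$ \cite[\S 3.5]{KM}. Let $b_2^+(B)=0$. The reducible connections then form the Picard torus $\mathbb T$, of dimension $b_1(B)$. A reducible moduli space in the blown-up configuration space consists of the lines in the kernels of a family $D$ of Dirac operators over $\mathbb T$. Its image in $H_*(\mathbb T)$ is dual to a Chern class of $-\mathrm{ind}\,D$. Thus the only possible coefficient of $p_*\psi_B(b)$ is
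$$
\pm\langle\, b\cup c_j(-\mathrm{ind}\,D),[\mathbb T]\,\rangle,\qquad 2j=b_1(B)-m,
$$
where we identify $\bigwedge^*H_1(B)$ with $H^*(\mathbb T)$.

The family is constant on the end, since $b_1(\partial B)=0$. By excision and the families index theorem, the positive degree terms of $ch(\mathrm{ind}\,D)$ are given by the numbers $c_1(\fs)\,a_1a_2$ and $a_1a_2a_3a_4$, with $a_i\in H^1(B)=H^1(B,\partial B)$. Now $a_1a_2$ has square zero in a definite form, so it vanishes. Hence $c_j=0$ for $j>0$. Since $c_0=1$, both assertions follow.
\end{proof}

When the belt sphere is null-homologous over $\Z$, the following is a result of Ozsv\'ath and Szab\'o \cite[\S 2.1]{OS}. We need to allow a torsion class.

\begin{lemma}\label{surgery}
Let $Z$ be obtained from a closed $Z'$ with $b_2^+\geq 1$ by surgery on a circle $\gamma$ which is nonzero in $H_1(Z')$. Let $a\in\A(Z')$, and denote its image in $\A(Z)$ also by $a$. If $SW_{Z,\fs}(a)\neq 0$, then $SW_{Z',\fs'}(a\gamma)\neq 0$ for some $\fs'$, in the corresponding chamber.
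\end{lemma}

\begin{proof}
Write $Z=A\cup(D^2\times S^2)$ and $Z'=A\cup(S^1\times D^3)$. The sphere $S=\{0\}\times S^2$ is rationally null-homologous, so $\fs$ is torsion on $\partial A$. The class $\psi_{S^1\times D^3}(\gamma)$ is nonzero, because a cobordism map sends it to the nonzero class of Lemma \ref{definite}. The class $\psi_{D^2\times S^2}(1)$ has the same degree, so it equals $c\,\psi_{S^1\times D^3}(\gamma)$ for some $c\in\Q$. By (\ref{glue}),
$$
\sum_{\ft\in\fs+\Z\cdot PD[S]}SW_{Z,\ft}(a)=\pm c\; SW_{Z',\fs'}(a\gamma),
$$
where $\fs'$ is the unique extension of $\fs|_A$.

It remains to see that the terms of this finite sum are equal. By the blow-up formula \cite{FS} we may compare them in the blow-up of $Z$, with exceptional sphere $E$, extending each $\ft$ so that $\langle c_1(\ft),E\rangle=1$. Tubing $E$ to $S$ gives a second $(-1)$-sphere $E'$. The reflection diffeomorphism in $E'$ takes $\ft$ to $\ft+PD[E']$, and the reflection in $E$ takes this to $\ft+PD[S]$. Their composite acts trivially on rational cohomology. So it preserves $a$, the homology orientation and the chamber, and the terms are equal.
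\end{proof}

For a compact $4$-manifold $A$, let $\hat A$ denote $A$ with each boundary component coned off.

\begin{proposition}\label{key}
Let $X\in\cC$ be obtained from $X'$ by surgery on $q\geq 0$ disjoint circles. Suppose that finitely many disjoint PSC rational homology spheres cut $X'$ into pieces $A_i$, all with $\chi(\hat A_i)\geq 0$. Then one piece, say $A_0$, has $b_2^+(A_0)>0$ and $\chi(\hat A_0)=0$. If $\partial A_0$ consists of $3$-spheres, then $X_0=\hat A_0$ belongs to $\cC$ and $X\succeq X_0$, where $\iota$ is the composite $\pi_1(X_0)=\pi_1(A_0)\to\pi_1(X')\to\pi_1(X)$.
\end{proposition}

\begin{proof}
The circles $\gamma_1,\dots,\gamma_q$ are independent in $H_1(X')$. Indeed, a relation $\sum n_i\gamma_i=0$ in integral homology gives a $2$-cycle in $X$ whose intersection number with the $i$-th belt sphere is $\pm n_i$, and Lemma \ref{sphere} forces $n_i=0$. So $X$ and $X'$ have the same rational intersection form, and Lemma \ref{surgery} gives
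\begin{equation}\label{insert}
SW_{X',\fs'}(U^j\gamma_1\cdots\gamma_q)\neq 0
\end{equation}
for some $\fs'$ and $j$.

Adding a small $3$-sphere if necessary, we may assume that there is at least one cut. The intersection form of $X'$ is the sum of those of the pieces, so some piece $A_0$ has $b_2^+>0$. Let it have $r$ boundary components. Shrink $A_0$ slightly and drill out $r-1$ arcs joining these components. The result $A$ has the same $H_1$ and $H_2$ as $A_0$, and $\chi(A)=\chi(\hat A_0)-1$. Its boundary $M$ is the connected sum of the components of $\partial A_0$, hence a PSC rational homology sphere.

Write $X'=A\cup_M B$, so that $H_1(X')=H_1(A)\oplus H_1(B)$, and expand $\gamma_1\cdots\gamma_q$ accordingly. By (\ref{glue}), (\ref{insert}) and Lemma \ref{definite}, the projections of the $\gamma_i$ span $H_1(B)$. In particular $q\geq b_1(B)$. From $\chi(X)=\chi(X')+2q$ and $\chi(B)=1-2b_1(B)+b_2(B)$ we obtain
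$$
\chi(X)=\chi(\hat A_0)+b_2(B)+2\,(q-b_1(B)).
$$
The three terms on the right are nonnegative and $\chi(X)\leq 0$. So all three vanish, and the $\gamma_i$ project to a basis of $H_1(B)$.

Now let $\partial A_0$ consist of $3$-spheres, so that $M=S^3$ and $A\cup D^4=X_0$. Only the component $b\in\bigwedge^qH_1(B)$ of $\gamma_1\cdots\gamma_q$ contributes to (\ref{insert}). The class $\psi_B(b)$ is a multiple of $\psi_{D^4}(U^l)$ for some $l\geq 0$. By (\ref{glue}), some invariant of $X_0$ is nonzero on $U^{j+l}$.

For $i\neq 0$ we have $b_2(A_i)=0$, and then $\chi(\hat A_i)\geq 0$ gives $b_1(A_i)\leq 1$. Map $A_i$ to a circle or a point, isomorphically on $H_1$ and constantly on each boundary component. Map $A_0$ to $X_0$ by collapsing its boundary components, and map a collar of each cutting hypersurface to an interval. This defines $g:X'\to L_1$, where $L_1$ is $X_0$ with a finite graph attached. The map $g$ is an isomorphism on $H_1$, and $g_*[X']=[X_0]$.

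Form $L$ by attaching $2$-cells to $L_1$ along the loops $g(\gamma_i)$. These loops are a basis of $H_1(L_1,X_0)$, so $H_*(L,X_0)=0$. The map $g$ extends to a map from the trace of the surgeries to $L$, and we let $f$ be its restriction to $X$. Then $f_*[X]=[X_0]$, and $f_*\iota$ is induced by inclusion. By Poincar\'e duality $f^*$ is injective. It is bijective because $X$ and $X_0$ have the same $b_1$ and $b_2$. In particular $X_0$ satisfies $(*)$, so $X_0\in\cC$.
\end{proof}

\section{Simplifying graph $4$-manifolds}

We begin with some generalities. For a pure structure on $P$, the torus and the deck group generate a group which acts properly on the cover. So there are slices, and invariant metrics, collars and cut-off functions. Pure structures whose local systems agree on overlaps patch to a pure structure: on the holonomy cover of the union they generate an $\R^k$-action, whose kernel is the same lattice over each part. Orbits of positive dimension are flat manifolds, so for compact $P$ the number $\chi(P)$ is the Euler characteristic of the fixed set. The fixed set of a block consists of finitely many interior points together with, in rank $1$ only, a properly embedded surface.

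We use the Geometrization Theorem freely. It shows that a wall which is not aspherical is a spherical space form, $\RP^3\#\RP^3$, or $S^1\times S^2$.

We also need the rank $2$ structures on a closed orientable $3$-manifold $M$. If there is no circle orbit, $M$ is a torus bundle or a union of two twisted $I$-bundles over the Klein bottle. Otherwise $M$ contains an invariant solid torus, whose core has an isotropy line $\ell$ in the Lie algebra of $T^2$. The complement is either a second solid torus, with isotropy line $\ell'$, or a twisted $I$-bundle whose holonomy is a reflection $\rho$, in which case we put $\ell'=\rho\ell$. Then $M$ or a double cover has a genus one Heegaard splitting with meridians $\ell$ and $\ell'$. Thus, when there is a circle orbit,
\begin{equation}\label{lens}
M \mbox{ is not aspherical, and } \pi_1(M) \mbox{ is finite if and only if } \ell\neq\ell'.
\end{equation}

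Cutting an F-structure according to rank is a standard device; compare \cite{CG1,R1}.

\begin{lemma}\label{blocks}
If $X$ has an F-structure, then $X$ is a graph $4$-manifold in such a way that every orbit of a block lies in an orbit of the F-structure.
\end{lemma}

\begin{proof}
If some chart has rank $4$, then $X$ is a single orbit and is flat. As $\chi=0$, we have $b_1>0$. So the holonomy fixes a rational vector, which defines a rank $1$ structure on $X$.

Otherwise let $V_k$ be the union of the charts of rank $k$, for $k=1,2,3$. Each component of $V_k$ has a pure structure. Choose a compact invariant domain $X_3\subset V_3$ whose interior contains $X\setminus(V_1\cup V_2)$. Each component of $\partial X_3$ is a single orbit, so it is contained in or disjoint from each of $V_1$, $V_2$. Put $X^*=X\setminus\mathrm{int}\,X_3$. Choose a compact domain $X_2\subset X^*\cap V_2$, invariant under the rank $2$ structure, which is a neighborhood in $X^*$ of $X^*\setminus V_1$ and of $\partial X^*\cap V_2$. The closure $X_1$ of $X^*\setminus X_2$ is an invariant domain in $V_1$. Each hypersurface separating these domains has a structure of rank $2$ or $3$, so its fundamental group is virtually solvable.

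The orbit space of $X_3$ is one-dimensional. Cut $X_3$ along principal orbits into tubular neighborhoods of single orbits. If the central orbit is a surface, its isotropy circle is a rank $1$ substructure on the neighborhood. If it is a flat $3$-manifold, its holonomy preserves a rational line, by the classification of such manifolds. This line again gives a rank $1$ substructure.
\end{proof}

A {\it tube} is an oriented $D^2$-bundle over the torus or the Klein bottle, where ``oriented'' refers to the total space. A {\it cap} is a tube or $S^1\times D^3$.

\begin{lemma}\label{extend}
Let $V$ be a cap. Every pure structure of rank $k\leq 2$ without fixed points on $M=\partial V$ extends over $V$. If $V=S^1\times D^3$, the extension has no fixed points, and for $k=1$ its orbit space is the cone on that of $M$.
\end{lemma}

\begin{proof}
Let $M=S^1\times S^2$. We claim that the structure preserves a metric modeled on $S^2\times\R$ and has a generator which translates along $\R$. For $k=1$ it is a Seifert fibration with Euler number zero over a spherical orbifold, and we use a flat connection. For $k=2$ we have $\ell=\ell'$ by (\ref{lens}). We use $dt^2+\sin^2t\,d\varphi^2+dz^2$, where $t$ runs along the normal geodesics of an invariant metric, $\partial_\varphi$ generates the isotropy circle, and $\partial_z$ spans a holonomy invariant complement of $\ell$. This proves the claim. The structure now extends linearly from $(S^2\times\R)/\Z$ to $(D^3\times\R)/\Z$. This filling is $V$, because every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{LP}.

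Let $V$ be a tube, and put $\pi=\pi_1(M)$. Then $M$ is aspherical and Haken, and $\pi$ is virtually nilpotent. For $k=1$ the structure is a Seifert fibration over a Euclidean orbifold, and for $k=2$ it has no circle orbit by (\ref{lens}). In both cases $\R^k$ acts freely and properly on the universal cover $\tilde M$, the group $\Lambda=\pi\cap\R^k$ is a lattice, and $Q=\pi/\Lambda$ acts on $W=\tilde M/\R^k$ as a crystallographic group.

We construct a second structure with the same $\Lambda$ which visibly extends. A connection of constant curvature on the circle bundle $M$ gives $M=\pi\backslash\cN$. Here $\cN$ is $\R^3$ or the Heisenberg group, $\pi\subset\cN\rtimes\mathrm{Aut}(\cN)$, and the fibers are the orbits of a central one-parameter subgroup $C$. Thus $V=\pi\backslash(\cN\times_C D^2)$. Being normal and abelian, $\Lambda$ lies in the Fitting subgroup $\pi\cap\cN$. It spans a closed normal subgroup $\Lambda_\R\cong\R^k$ of $\cN$ which is normalized by $\pi$. Left translation by $\Lambda_\R$ commutes with $C$, so it defines a pure structure on $V$.

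It remains to compare the two structures on $M$. The group $Q$ has no nontrivial finite normal subgroup, so its proper cocompact action on $W'=\Lambda_\R\backslash\cN$ is effective. As $\dim W'\leq 2$, this action is also crystallographic, and Bieberbach's theorem gives an equivariant diffeomorphism $W'\to W$. Its lifts to isomorphisms $\cN\to\tilde M$ of principal $\R^k$-bundles are the sections of an affine bundle over $W'$ on which $Q$ acts. A partition of unity yields an invariant section. We obtain a diffeomorphism of $M$ which carries one structure to the other and induces the identity on $\pi$. It is isotopic to the identity \cite{W2}, so it extends over $V$.
\end{proof}

Let $X,X_0\in\cC$ be graph $4$-manifolds with given block decompositions. We call $X_0$ a {\it reduction} of $X$ if $X\succeq X_0$ and every fixed-point free block of $X_0$ comes from a fixed-point free block of $X$. By this we mean that principal orbits $O_0$ and $O$ of the two blocks can be identified so that $\iota$ carries $\pi_1(O_0)\to\pi_1(X_0)$ to $\pi_1(O)\to\pi_1(X)$, up to conjugation. A reduction of a reduction is a reduction. In each construction below, a fixed-point free block of $X_0$ shares an invariant open set, untouched by the surgeries, with such a block of $X$. So the condition on orbits will be automatic.

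\begin{lemma}\label{fixed}
Let $X\in\cC$ be a graph $4$-manifold in which some block has a fixed surface. Then $X$ has a reduction with fewer walls.
\end{lemma}

\begin{proof}
Let $P$ be a block with fixed surface $F\neq\emptyset$. It has rank $1$. A deck transformation which inverts the circle cannot preserve a circle orbit, since it acts freely. So the orbit space is locally that of a circle action on an oriented $4$-manifold, as described in \cite{Fi}.

Remove an open invariant tubular neighborhood of $F$, and let $Y$ be the orbit space of the rest. It is a compact connected $3$-manifold with $\partial Y=F\cup\Sigma$, where $\Sigma$ is a copy of the orbit space of $\partial P$. The non-principal orbits form a graph $E$ disjoint from $F$. It consists of circles, isolated fixed points, and arcs which end at isolated fixed points or at cone points of $\Sigma$.

Let $Y_0$ be a regular neighborhood of the union of $\Sigma$, $E$ and one further interior point. The closure of $Y\setminus Y_0$ is a connected relative cobordism with both ends nonempty. Hence $Y$ is built from $Y_0$ by attaching $1$-handles, giving $Y_1$, and then $2$-handles, all away from $\Sigma$. For $Z=Y_0,Y_1,Y$, take the preimage of $Z$, and fill in the circle bundle over the closure of $\partial Z\setminus\Sigma$ by its disc bundle. Call the result $P(Z)$. Then $P(Y)=P$ and $\partial P(Z)=\partial P$. Attaching an $i$-handle to $Z$ replaces $S^{i-1}\times D^{3-i}\times D^2$ in $P(Z)$ by $D^i\times\partial(D^{3-i}\times D^2)$. So $P(Y_1)$ is obtained from $P(Y_0)$ by $0$-surgeries, and $P$ is obtained from $P(Y_1)$ by surgery on circles.

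Cut $P(Y_1)$ along the $3$-spheres over the cocores of the $1$-handles. Cut it also along the hypersurface over one meridian disc of each arc of $E$. This hypersurface is a lens space, whose order is the multiplicity of the arc. After coning off the new boundaries, the components are of three kinds.
\begin{itemize}
\item[(i)] Over a ball we get a closed space whose fixed set is a $2$-sphere and finitely many points. It has $\chi>0$.
\item[(ii)] Over a neighborhood of a circle of $E$ we get a lens space bundle over $S^1$. It has $\chi=b_2=0$.
\item[(iii)] Over a collar of a component $\Sigma_j$ of $\Sigma$ we get a space $C_j$ bounded by the corresponding wall. Its fixed set, with the cone vertices included, is a copy of $\Sigma_j$. So $\chi(C_j)=\chi(\Sigma_j)$.
\end{itemize}
In (iii), the orbifold group of $\Sigma_j$, viewed as a surface with cone points and possibly with boundary, is a quotient of the group of the wall. It is therefore virtually solvable, and $\chi(\Sigma_j)\geq\chi^{orb}(\Sigma_j)\geq 0$. If $\chi(\Sigma_j)=0$, there are no cone points. Then $C_j$ is a disc bundle over a torus, Klein bottle, annulus or M\"obius band, so it is a cap.

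Let $X'$ be obtained by replacing every block $P$ that has a fixed surface by its $P(Y_1)$, and make all these cuts. Each resulting $\hat A_i$ is of kind (i) or (ii), or is assembled along walls from spaces $C_j$ and blocks with finite fixed sets. Thus $\chi(\hat A_i)\geq 0$, and Proposition \ref{key} provides $\hat A_0$ with $\chi=0$ and $b_2^+>0$. It is not of kind (i) or (ii), so it is assembled from caps and fixed-point free blocks of $X$. In particular no lens space cut meets $A_0$. Hence $X_0=\hat A_0\in\cC$ and $X\succeq X_0$.

Since $X$ is connected, at least one cap occurs in $X_0$. If every cap is attached to a block of $X$, extend the structures of these blocks over the caps by Lemma \ref{extend}. Otherwise $X_0$ is a union of two caps, which are tubes because $b_2(X_0)>0$. In that case extend the fiberwise rotation of one tube over the other. Either way at least one wall disappears.
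\end{proof}

\begin{lemma}\label{walls}
Let $X\in\cC$ be a graph $4$-manifold without fixed points. Then no wall is a spherical space form or $\RP^3\#\RP^3$. If a wall is $S^1\times S^2$, cut along it, attach two copies of $S^1\times D^3$, and extend the structures by Lemma \ref{extend}. Then one component of the result is a reduction of $X$.
\end{lemma}

\begin{proof}
All blocks have $\chi=0$. A wall of the first two types is a PSC rational homology sphere, and it cuts $X$ into pieces with $\chi(\hat A_i)>0$. This contradicts Proposition \ref{key} with $q=0$.

For a wall $S^1\times S^2$, surgery on $\{pt\}\times S^2$ turns a collar of the wall into the interior connected sum of two copies of $S^1\times D^3$. Let $X'$ be the surgered manifold. Then $X$ is obtained from $X'$ by surgery on one circle. Cutting $X'$ along the connected sum sphere and coning off gives the components in the statement. They have $\chi=0$, so Proposition \ref{key} applies.
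\end{proof}

An invariant closed orientable hypersurface in the interior of a block can be declared a wall if its group is virtually solvable. So Lemma \ref{walls} applies to such hypersurfaces too.

\begin{lemma}\label{ranktwo}
Let $X\in\cC$ be a graph $4$-manifold without fixed points, and let $P$ be a rank $2$ block with a circle orbit. Then $P$ has a rank $1$ substructure with a fixed surface.
\end{lemma}

\begin{proof}
By the slice theorem the orbit space of $P$ is a surface. Its boundary is made of the image of $\partial P$, {\it axis} edges, whose points are circle orbits, and {\it mirror} edges, whose general points are Klein bottles. Fix a general point $y$ of an axis edge, with isotropy line $\ell$. It suffices to show that the holonomy preserves $\ell$. For then $\ell$ defines a substructure, which fixes the surface lying over that edge.

The circle orbits have codimension two in $P$. So the holonomy group is a quotient of the orbifold group of the orbit space with the axis edges removed. It is therefore generated by two kinds of elements $h$: holonomies of simple loops of principal orbits based near $y$, and reflections in mirror edges, transported to $y$ along simple arcs. In the first case, open the loop to a simple arc with both ends on the axis edge near $y$. In the second case, take the arc from $y$ to the mirror. The preimage of the arc is an invariant closed orientable hypersurface as in (\ref{lens}), with $\ell'=h^{\pm1}\ell$. By Lemma \ref{walls} its fundamental group is infinite. Hence $h\ell=\ell$.
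\end{proof}

In the next proof, the use of a finite manifold cover and of the equivariant sphere theorem is taken from \cite{C1}.

\begin{proposition}\label{reduce}
Every graph $4$-manifold $X\in\cC$ has a reduction $X_0$ with aspherical walls and no fixed points, in which each block has the following property. It is finitely covered by a $T^k$-bundle, whose fibers cover the orbits, over a compact aspherical manifold $N$ of dimension $4-k$ with $\pi_1$-injective boundary components.
\end{proposition}

\begin{proof}
Call a reduction of $X$ {\it minimal} if it has the least possible number of walls. A minimal reduction has no fixed surface, by Lemma \ref{fixed}. Its Euler characteristic is then the number of fixed points, so there are none. Its walls are aspherical by Lemma \ref{walls}. Its rank $2$ blocks have no circle orbits, by Lemmas \ref{ranktwo} and \ref{fixed}. No block is diffeomorphic to a tube, since Lemma \ref{extend} would let us absorb it into its neighbor.

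Let $P$ be a rank $1$ block of a minimal reduction, with base $3$-orbifold $Y$. The preimage of a bad $2$-suborbifold would be a Seifert manifold with finite fundamental group, which Lemma \ref{walls} excludes. The orientation cover of $Y$ has no bad $2$-suborbifold either. Indeed, one would project to a singular disc or annulus in the exterior of the singular set of $Y$, bounded by one meridian or by two meridians of different multiplicities. By the Shapiro--Whitehead form of Dehn's lemma \cite{ShW}, a nonempty subset of these meridians would bound an embedded planar surface, giving a bad $2$-suborbifold of $Y$.

A compact orientable $3$-orbifold without bad $2$-suborbifolds is finitely covered by a manifold \cite{BLP,MM}. So $Y=N/G$, with $G$ finite and $N$ a compact orientable $3$-manifold whose boundary is a union of tori. By \cite{MY1} there is a finite $G$-invariant family of disjoint spheres which generates $\pi_2(N)$ as a $\pi_1(N)$-module. Replace each sphere by the boundary of an invariant collar, so that the images in $Y$ are two-sided. The components of $N$, cut along the spheres and capped with balls, have $\pi_2=0$. The corresponding hypersurfaces in $P$ are Seifert fibered over spherical orbifolds, so by Lemma \ref{walls} they are copies of $S^1\times S^2$.

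Declare these hypersurfaces to be walls, in all rank $1$ blocks, and then remove them one at a time by Lemma \ref{walls}. The result $X_0$ has no more walls than the reduction we began with, so it is again minimal. Each of its rank $1$ blocks has base $N/G$ with $\pi_2(N)=0$. We check that $X_0$ has the required property. Note that whenever a block has base $N/G$, it is the quotient of a $T^k$-bundle over $N$ by a free action of $G$.

{\bf Case 1}: rank $1$. If $\pi_1(N)$ were finite, $N$ would be closed and $X_0$ would be finitely covered by $S^1\times S^3$, contrary to $b_2>0$. So $N$ is aspherical. Suppose $\partial N$ is compressible. Then $N$ is a solid torus. By the equivariant loop theorem \cite{MY2} and the linearity of finite group actions on the $3$-ball \cite{DL}, $N$ is equivariantly a linear disc bundle over an invariant core circle. Radial parallel transport for an invariant connection then identifies the block with a disc bundle over a free quotient of $T^2$. So the block is a tube, which is impossible.

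{\bf Case 2}: rank $2$. The base is a $2$-orbifold $Y$. If $\chi^{orb}(Y)\leq 0$, a finite surface cover serves as $N$. If $\chi^{orb}(Y)>0$ and the block has boundary, then $Y$ is a finite quotient of $D^2$, and the block is a tube as in Case 1. Finally, let $\chi^{orb}(Y)>0$ and let the block be all of $X_0$. The group of a principal orbit $T^2$ has image of finite index in $\pi_1(X_0)$, so $H^1(X_0)\to H^1(T^2)$ is injective. Since $0<b_2=2b_1-2$, we get $b_1=b_2=2$. The product of a basis of $H^1(X_0)$ is then a nonzero class of square zero. Thus $b_2^+=1$ and $(*)$ fails, a contradiction.
\end{proof}

\section{Constraints on the fundamental group and the Hurewicz map}

Let $X_0$ be as in Proposition \ref{reduce}, and put $\Gamma=\pi_1(X_0)$. The blocks are aspherical, and their orbits and boundary components are $\pi_1$-injective. Hence $X_0$ is aspherical, and $\Gamma$ is the fundamental group of a graph of groups whose vertex and edge groups are those of the blocks and walls. In particular every orbit is $\pi_1$-injective in $X_0$.

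\begin{lemma}\label{sofic}
Every central extension of $\Gamma$ by a finite cyclic group is sofic.
\end{lemma}

\begin{proof}
The extension is the group of a graph of groups with amenable edge groups. Such a group is sofic if its vertex groups are \cite[Theorem 1.2]{CHR}. A vertex group has a finite index subgroup which is an extension of $\pi_1(N)$ by a finitely generated virtually abelian group. The group of a compact manifold $N$ of dimension at most $3$ is residually finite and good in the sense of Serre (see \cite{AFW}). An extension with such a quotient and with finitely generated residually finite kernel is residually finite \cite[I.2.6, Exercise 2]{Se}. So the vertex groups are residually finite, hence sofic.
\end{proof}

Gerstenhaber and Rothaus \cite{GR} proved that $n$ equations in $n$ unknowns, with coefficients in $\mathrm U(d)$ and nonsingular matrix of exponent sums, have a solution in $\mathrm U(d)$. Pestov \cite{Pe} observed that the same then holds in the unitary group of a tracial ultraproduct $\cM$ of matrix algebras: one lifts the coefficients to sequences of unitary matrices and solves termwise. Every sofic group embeds in such a unitary group (see \cite{Pe}). The first assertion below is this observation. (A proof of it for arbitrary groups has been announced in \cite{OA}; we do not use this.) The second assertion uses spectral projections of a central element, an idea found in \cite{Th}.

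\begin{lemma}\label{equations}
Let $L$ be a finite connected complex obtained from $X_0$ by attaching cells of dimension at most $2$, with $H_*(L,X_0)=0$. Then $\Gamma\to\pi_1(L)$ is injective, and the Hurewicz map $\pi_2(L)\to H_2(L;\Q)$ is zero.
\end{lemma}

\begin{proof}
After collapsing a forest, $L$ is obtained from $X_0$ by attaching loops $x_1,\dots,x_n$ and $n$ cells of dimension $2$. The attaching words have coefficients in $\Gamma$ and a nonsingular matrix of exponent sums. Embed $\Gamma$ in some $\mathrm U(\cM)$ and solve these equations. The embedding then factors through $\pi_1(L)$, which proves the first assertion.

Let $u\in H^2(L;\Z)$, and let $L_u\to L$ be the circle bundle with Euler class $u$. Denote the class of its fiber by $z$. Since $X_0$ is aspherical, the restriction of $L_u$ to $X_0$ has fundamental group $\Gamma_u$, a central extension of $\Gamma$ by $\langle z\rangle\cong\Z$. Moreover
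$$
\pi_1(L_u)=\langle\,\Gamma_u,\ x_1,\dots,x_n\mid [x_i,z],\ w_1,\dots,w_n\,\rangle,
$$
where the words $w_j$ have coefficients in $\Gamma_u$ and the same exponent sums as before.

Let $p$ be a prime. By Lemma \ref{sofic}, $\Gamma_u/\langle z^p\rangle$ embeds in some $\mathrm U(\cM)$. The image of $z$ has a nonzero spectral projection $e$ for some primitive $p$-th root of unity $\zeta$, and $e$ commutes with the image of $\Gamma_u$. As $e$ lifts to a sequence of projections, $e\cM e$ is again a tracial ultraproduct of matrix algebras. The homomorphism $\Gamma_u\to\mathrm U(e\cM e)$, $g\mapsto ge$, sends $z$ to the scalar $\zeta$. Solve the equations $w_j=1$ in $\mathrm U(e\cM e)$. The relations $[x_i,z]$ hold automatically, so the homomorphism extends to $\pi_1(L_u)$.

Since $p$ was arbitrary, $z$ has infinite order in $\pi_1(L_u)$. Therefore the boundary map $\pi_2(L)\to\pi_1(S^1)$ vanishes. This map is evaluation of $u$, and $u$ was arbitrary.
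\end{proof}

\noindent{\bf Proof of Theorem \ref{graph}}

\vspace{1mm}

We may assume $\chi(X)\leq 0$, so that $X\in\cC$. Let $X_0$ be the reduction given by Proposition \ref{reduce}, with its data $L$, $f$, $\iota$. As $X_0$ has no fixed points, $\chi(X)=\chi(X_0)=0$.

By Lemma \ref{equations} the map $f_*\iota$ is injective, hence so is $\iota$. Any block of $X_0$ comes from a block of $X$, and its principal orbits are $\pi_1$-injective in $X_0$. This proves (1). A spherical class of $X$ is sent by $f$ to a spherical class of $L$, which is rationally zero by Lemma \ref{equations}. Since $f_*$ is injective on $H_2(X;\Q)$, this proves (2).

For (3) it remains to show $\sigma(X_0)=0$. Every vertex group and edge group of $\Gamma$ has an infinite amenable normal subgroup. By a theorem of Cheeger and Gromov all its $L^2$-Betti numbers vanish \cite[Theorem 7.2]{Lu}. By Mayer--Vietoris the same holds for $X_0$, and Atiyah's $L^2$-index theorem gives $\sigma(X_0)=0$. \qed

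\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{main}}

\vspace{1mm}

Apply Theorem \ref{graph} to the decomposition of Lemma \ref{blocks}. A principal orbit of a block is a circle or a torus inside an orbit of the F-structure, which gives (1). Part (2) is the same in both theorems. The maps $X\to L\supset X_0$ identify the rational cohomology rings and the fundamental classes, which gives (3). \qed

\vspace{2mm}

\noindent{\bf Proof of Corollary \ref{collapse}}

\vspace{1mm}

By \cite{CG2} there is an $\epsilon>0$ for which such a metric yields an F-structure of positive rank. So Theorem \ref{main} applies with $\chi=0$. By (2) and Hopf's exact sequence, every class in $H^2(X;\Q)$ is pulled back from $\pi_1(X)$. One of these classes has nonzero square, so $[X]$ survives in $H_4(\pi_1(X);\Q)$. \qed

\vspace{2mm}

\noindent{\bf Proof of Corollary \ref{symp}}

\vspace{1mm}

The Seiberg-Witten invariant of $X$ is nonzero by Taubes \cite{T}. When $b_2^+>1$, both assertions follow from Lemma \ref{blocks} and Theorem \ref{graph}. Suppose $b_2^+=1$ and $\chi(X)<0$, and suppose that a minimal model $Z$ of $X$ is not ruled. Liu's theorem \cite{Liu} gives $2\chi(Z)+3\sigma(Z)\geq 0$. As $\chi(Z)<0$, we get $\sigma(Z)>0$, so $Z$ is positive definite. A product of two classes of degree one has square zero, so it vanishes on $Z$, and hence on $X$. Thus $X$ satisfies $(*)$, and Theorem \ref{graph} contradicts $\chi(X)<0$. \qed

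\end{document}
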